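# Approximating (Unweighted) Tree Augmentation via Lift-and-Project: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheriyan and Gao (arXiv:1604.00708) proved a guarantee of $1.8+\epsilon$ for the unweighted *Tree Augmentation Problem* (TAP), relative to a Lasserre tightening of a simple LP. We give a short, self-contained proof, which yields $7/4$ at level two of the same system. The algorithm has a single kind of contraction. In the analysis, one inequality about pairs of leaves replaces the decomposition theorem and the classification of deficient three-leaf trees.

## 1. Introduction

An instance of TAP is a tree together with a set of additional edges, called links. The task is to make the tree 2-edge connected by adding as few links as possible.

Frederickson and JáJá [5] gave a 2-approximation, and Nagamochi [10] first went below 2. Even, Feldman, Kortsarz and Nutov [4] obtained $1.8$ by an argument based on a matching of the leaves, semiclosed subtrees, and coupons and tickets. Cheriyan and Gao [2] carried this argument over to fractional solutions. They proved the ratio $\frac95+\epsilon$ relative to level $\max\{4,\frac1{2\epsilon}+1\}$ of the Lasserre system, and later reached $\frac32+\epsilon$ with a much longer analysis [3]. Kortsarz and Nutov [7] and Nutov [11] proved the ratio $\frac74$ for other strengthened LPs. For the plain covering LP, the upper bounds $\frac{28}{15}$ [11] and about $1.86$ [1] are known, and both exceed $\frac95$.

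**Results and techniques.** We prove the main theorem of [2] with ratio $\frac74$ at level two (Theorem 6.1). Our contribution is the proof, since the constant $\frac74$ already occurs in the work just cited. Three changes shorten the argument.

1. *Only whole rooted subtrees are contracted.* The earlier algorithms also contract single links greedily. We put such links into a temporary matching instead. Every contracted node is then a leaf, and stems need no pre-processing.
2. *Three-leaf trees are not classified.* The proofs in [2, 4, 7] list the shapes of "deficient" or "dangerous" trees, and repair them in a separate procedure. We ask only whether two links cover a subtree together with the edge above it. If they do, we use them. If they do not, Lemma 4.2 supplies the credit that the classification used to supply.
3. *The relaxation is used directly.* Lemma 4.2 follows in a few lines from the definition of the Lasserre system, and it also handles twin links. Neither the decomposition theorem [6, 12] nor the matching polytope is needed.

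Several ingredients are borrowed. Semiclosed trees, their basic covers and the credit scheme come from [4], building on [10]. Our two-link replacement descends from the exchange step in [4, Section 4.3]. The relaxation, the twin-link inequality, and the idea of conditioning on the links at two leaves come from [2]. Using a maximal matching, with charges $1$ and $\frac34$ on the leaves, follows the dual-fitting analyses in [7, 11]. Lemma 4.1 uses the usual semidefinite derivation of clique inequalities (see [9]). No outside result on TAP or on lift-and-project is used in the proofs.

Sections 2 and 3 fix the notation and the LP. Section 4 proves the two-leaf inequality, and Section 5 derives the lower bound. Section 6 gives the algorithm and its analysis.

## 2. Preliminaries and notation

Let $T$ be the tree, with node set $V$ and $|V|\ge2$, and let $E$ be the set of links. Each link has two distinct ends. A link *covers* the tree-edges on the path of $T$ between its ends. A set of links is a feasible solution exactly when it covers every tree-edge. We assume that $E$ itself is feasible.

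Root $T$ at a node $r$. The subtree $T_v$ consists of $v$ and its descendants. For $v\ne r$, let $\hat e_v$ be the tree-edge from $v$ to its parent. A link covers $\hat e_v$ if and only if exactly one of its ends lies in $T_v$. We write $\delta(v)$ for the set of links at a node $v$, and $\hat\delta(\hat e)$ for the set of links covering a tree-edge $\hat e$.

A *leaf* is a node without children. Let $L$ be the set of leaves, and let $\mathcal R=V-L$. For a leaf $b$ we have $\delta(b)=\hat\delta(\hat e_b)$. A link $bb'$ is a *twin link* if $b$ and $b'$ are the only leaves of some subtree $T_s$ with $s\neq r$. Let $E_{twin}$ be the set of twin links.

As in [2, 4], we assume that $E$ is *shadow-closed*: for each subpath of the path of a link, some link joins the ends of that subpath. Adding such links does not change the optimum.

### 2.1. The Lasserre system

Consider an LP in variables $x_g$, $g\in E$. Level $t$ of its Lasserre system [8] consists of the vectors $y=(y_I)_{I\subseteq E}$ with $y_\emptyset=1$ for which the matrices

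$$\big(y_{I\cup J}\big)_{|I|,|J|\le t+1}\qquad\text{and}\qquad\Big(\sum_g a_g\,y_{I\cup J\cup\{g\}}-\beta\,y_{I\cup J}\Big)_{|I|,|J|\le t}$$

are positive semidefinite. There is one matrix of the second kind for each constraint $\sum_g a_gx_g\ge\beta$ of the LP. We write $y_g$ for $y_{\{g\}}$, and $y(N)$ for $\sum_{g\in N}y_g$.

For $t\ge2$, factoring the first matrix and reading the diagonals of the others gives the only two facts that we need.

- **(P1)** There are vectors $z_I$, for $|I|\le3$, with $\langle z_I,z_J\rangle=y_{I\cup J}$. In particular, $y_I=\|z_I\|^2\ge0$.
- **(P2)** For each constraint and each $I$ with $|I|\le2$, we have $\sum_g a_g\,y_{I\cup\{g\}}\ge\beta\,y_I$.

## 3. Starting LP relaxation

Two distinct links *overlap* if their paths share a tree-edge and an end of one link lies on the path of the other. In particular, any two links at the same leaf overlap. The LP of [2] is

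$$(LP_0)\qquad\begin{aligned}\text{minimize }\ &x(E)\\ \text{subject to }\ &x(\hat\delta(\hat e))\ge1&&\text{for each tree-edge }\hat e,\\ &x_\ell+x_g\le1&&\text{for each overlapping pair }\ell,g,\\ &0\le x\le1.\end{aligned}$$

To see that this is a relaxation, suppose that a feasible solution contains overlapping links $\ell,g$, where an end $u$ of $\ell$ lies on the path of $g$. Then $g$ covers the edge at $u$ on the path of $\ell$. So we may shorten $\ell$ by that edge, deleting $\ell$ if nothing remains. Repeating this step removes all overlaps in polynomial time, without increasing the number of links.

We denote level $t$ of the Lasserre system of $(LP_0)$ by $\mathrm{LAS}_t(LP_0)$. Its objective function is $y(E)$.

## 4. Lasserre tightening and its properties

From now on, fix $t\ge2$ and $y\in\mathrm{LAS}_t(LP_0)$. By (P2) with $I=\emptyset$, we have $y(\hat\delta(\hat e))\ge1$ for every tree-edge $\hat e$. For $W\subseteq V$, put
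$$d(W)=\sum_{w\in W}y(\delta(w)).$$

**Lemma 4.1.** *Let $b$ be a leaf of $T$, and let $I\subseteq E$ with $|I|\le3$.*

1. *If $I$ contains two distinct links of $\delta(b)$, then $y_I=0$.*
2. *We have $y_I=\sum_{\ell\in\delta(b)}y_{I\cup\{\ell\}}$. In particular, $y(\delta(b))=1$.*

*Proof.* Let $\ell,g\in\delta(b)$ be distinct. Apply (P2) to the constraint $-x_\ell-x_g\ge-1$ and the set $\{\ell\}$. This gives $y_{\{\ell,g\}}\le0$, so $z_{\{\ell,g\}}=0$. If $I\supseteq\{\ell,g\}$, then $y_I=\langle z_I,z_{\{\ell,g\}}\rangle=0$, which proves (1).

By (1), the vectors $z_{\{\ell\}}$ with $\ell\in\delta(b)$ are pairwise orthogonal. Hence
$$\Big\|z_\emptyset-\sum_{\ell\in\delta(b)}z_{\{\ell\}}\Big\|^2=1-2y(\delta(b))+y(\delta(b))=1-y(\delta(b))\le0 .$$
Thus $z_\emptyset=\sum_{\ell\in\delta(b)}z_{\{\ell\}}$. Taking the inner product with $z_I$ proves (2). $\square$

**Lemma 4.2 (two-leaf inequality).** *Let $b,b'$ be distinct leaves of $T$, and let $Q$ be a set of tree-edges. Let $N$ be the set of links that cover some edge of $Q$ and have no end at $b$ or $b'$. Let $\Pi$ be the set of pairs $(\ell,\ell')\in\delta(b)\times\delta(b')$, with $\ell=\ell'$ allowed, such that $\{\ell,\ell'\}$ does not cover all of $Q$. Then*
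$$y(N)\ \ge\sum_{(\ell,\ell')\in\Pi}y_{\{\ell,\ell'\}}.$$
*In particular, if no set of at most two links covers $Q$, then $y(N)\ge1$.*

*Proof.* Let $(\ell,\ell')\in\Pi$, and let $\hat e\in Q$ be covered by neither $\ell$ nor $\ell'$. Every $g\in\hat\delta(\hat e)$ differs from $\ell$ and $\ell'$. If such a link $g$ has an end at $b$ or $b'$, then $y_{\{\ell,\ell',g\}}=0$ by Lemma 4.1(1). Otherwise $g\in N$. So (P2), applied to the covering constraint of $\hat e$, gives
$$y_{\{\ell,\ell'\}}\le\sum_{g\in\hat\delta(\hat e)}y_{\{\ell,\ell',g\}}\le\sum_{g\in N}y_{\{\ell,\ell',g\}}.$$
Now sum over $\Pi$. For each $g$, two applications of Lemma 4.1(2) show that the nonnegative terms $y_{\{\ell,\ell',g\}}$ add up to $y_g$ over all of $\delta(b)\times\delta(b')$. This proves the inequality.

If no set of at most two links covers $Q$, then $\Pi=\delta(b)\times\delta(b')$. The sum over $\Pi$ is then $y_\emptyset=1$, again by Lemma 4.1(2). $\square$

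**Corollary 4.3.** $y(E_{twin})\le d(\mathcal R)$.

*Proof.* Suppose that $b,b'$ are the only leaves of $T_s$, where $s\ne r$. Apply Lemma 4.2 with $Q=\{\hat e_s\}$. Each link $\ell$ joining $b$ and $b'$ gives a pair $(\ell,\ell)\in\Pi$, and each link of $N$ has an end at a non-leaf node of $T_s$. So the links joining $b$ and $b'$ have total $y$-value at most $d(\mathcal R\cap V(T_s))$.

Choose one such subtree $T_s$ for each pair of leaves joined by a twin link. Rooted subtrees are nested or disjoint, so the chosen ones are disjoint. Summing over them gives the claim. $\square$

## 5. Lower bound

Let $M$ be an inclusion-wise maximal matching among the leaf-to-leaf links that are not twin links. Let $U$ be the set of leaves that $M$ does not match.

**Lemma 5.1.**
$$|U|+\tfrac32|M|+\tfrac12d(\mathcal R)\ \le\ \tfrac74\,y(E).$$

*Proof.* Since $y(\delta(b))=1$ for every leaf $b$, we have $2y(E)=|L|+d(\mathcal R)$. By the maximality of $M$, every link with both ends in $U$ is a twin link. Hence, by Corollary 4.3,
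$$|U|=d(U)\le y(E)+y(E_{twin})\le y(E)+d(\mathcal R).$$
Using $|L|=|U|+2|M|$, we get
$$|U|+\tfrac32|M|+\tfrac12d(\mathcal R)=\tfrac34\big(|L|+d(\mathcal R)\big)+\tfrac14\big(|U|-d(\mathcal R)\big)\le\tfrac32y(E)+\tfrac14y(E).\qquad\square$$

## 6. Algorithm, coupons and tickets

**Theorem 6.1.** *There is a polynomial-time algorithm that finds a feasible solution $F$ of TAP such that $|F|\le\frac74\,y(E)$ for every $t\ge2$ and every $y\in\mathrm{LAS}_t(LP_0)$.*

*In particular, for every $\epsilon>0$ and $t=\max\{4,\frac1{2\epsilon}+1\}$, the integrality ratio of $\mathrm{LAS}_t(LP_0)$ is at most $\frac95+\epsilon$, and $|F|\le(\frac95+\epsilon)\,y^*(E)$ for an optimal solution $y^*$.*

The algorithm maintains a set $F$ of links and a current tree $T'$, starting from $F=\emptyset$ and $T'=T$.

**Invariant.** *The tree $T'$ arises from $T$ by contracting disjoint subtrees $T_v$, with $v\ne r$, each to a single leaf. Each of these subtrees contains both ends or neither end of every link of $M$. The set $F$ covers all contracted edges.*

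A link with both ends in one contracted subtree is ignored from then on, also if it belongs to $M$. Every other link keeps its identity and covers the same surviving tree-edges as before. The non-leaf nodes of $T'$ and the ends of the remaining $M$-links are uncontracted nodes of $T$. A leaf of $T'$ is *free* if it is not an end of a remaining $M$-link.

For the analysis, we assign

- one coupon to each free leaf of $T'$,
- $\frac32$ coupons to each remaining $M$-link, and
- $\frac12y(\delta(w))$ tickets to each non-leaf node $w$ of $T'$.

Let $\mathrm{credit}(T'_v)$ be the total held by the nodes of $T'_v$ and by the $M$-links with both ends in $T'_v$. Lemma 5.1 says that initially $\mathrm{credit}(T)\le\frac74y(E)$.

### 6.1. Semiclosed trees

Each iteration begins by choosing a maximal matching $K$ among the links that join two free leaves of $T'$. Call a free leaf *lone* if $K$ does not match it. For each lone leaf $a$, let $up(a)$ be a link at $a$ that covers as many edges as possible of the path from $a$ to $r$. Let $B$ consist of the remaining $M$-links, the links of $K$, and the links $up(a)$. Let $B_v$ be the set of links of $B$ with an end in $T'_v$.

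We call $T'_v$ *semiclosed* if $v=r$ or no link of $B$ covers $\hat e_v$. In that case every link of $B_v$ has both ends in $T'_v$. Also $v$ is not a leaf, because $B$ has a link at every leaf. A semiclosed tree $T'_v$ has one further property:

$(*)$ *A link at a lone leaf $a$ of $T'_v$ has its other end in $T'_v$, and that end is not a lone leaf.*

Indeed, if the link left $T'_v$, it would cover $\hat e_v$, and then so would $up(a)$. The second assertion holds because $K$ is maximal.

Suppose that a semiclosed tree $T'_v$ contains $m$ links of $M$, $k$ links of $K$, and $u$ lone leaves. Let $\mathcal R_v$ be its set of non-leaf nodes. Then $|B_v|=m+k+u$, and there are $2k+u$ free leaves. Therefore
$$\mathrm{credit}(T'_v)=|B_v|+\tfrac12m+k+\tfrac12d(\mathcal R_v).\tag{1}$$

For $v\ne r$, let $Q_v$ consist of $\hat e_v$ and the edges of $T'_v$. A semiclosed tree $T'_v$ is *cheap* if $v\neq r$, $|B_v|\ge2$, and some set of at most two links covers $Q_v$. The whole tree $T'$ is semiclosed and is not cheap.

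**Lemma 6.2.** *Let $v$ be a deepest node such that $T'_v$ is semiclosed and not cheap. Then a set of at most $|B_v|$ links covering the edges of $T'_v$ can be found in polynomial time.*

*Proof.* Let $T'_{w_1},\dots,T'_{w_p}$, with $p\ge0$, be the maximal semiclosed proper subtrees of $T'_v$. They are disjoint, and they are cheap by the choice of $v$. So the sets $B_{w_i}$ are disjoint subsets of $B_v$, each of size at least two. In $B_v$, replace each $B_{w_i}$ by at most two links covering $Q_{w_i}$. The size does not increase.

Consider an edge $\hat e_w$ of $T'_v$ that lies in no $Q_{w_i}$. Then $T'_w$ is not semiclosed, so some link of $B$ covers $\hat e_w$. This link belongs to $B_v$. It belongs to no $B_{w_i}$, since the links of $B_{w_i}$ cover only edges of $T'_{w_i}$. Hence it was kept. $\square$

### 6.2. Main algorithm

> Compute $M$. Set $F:=\emptyset$ and $T':=T$. Repeat the following steps.
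>
> 1. Compute $K$ and $B$ for $T'$.
> 2. Choose $v$ as in Lemma 6.2, and add the resulting cover of $T'_v$ to $F$.
> 3. If $v=r$, stop and return $F$. Otherwise, contract $T'_v$ to a leaf.

No remaining $M$-link leaves a semiclosed tree, so the invariant is preserved and the output is feasible. Since $v$ is never a leaf, there are fewer than $|V|$ iterations. Cheapness is tested by trying all pairs of links. Thus the algorithm runs in polynomial time, and it never uses $y$.

### 6.3. Analysis of the main algorithm

**Lemma 6.3.** *If $v\ne r$, and $T'_v$ is semiclosed and not cheap, then $\mathrm{credit}(T'_v)\ge|B_v|+1$.*

*Proof.* By (1), we may assume that $k=0$ and $m\le1$, and it suffices to show that $d(\mathcal R_v)\ge2-m$. Every leaf of $T'_v$ is now lone or an end of an $M$-link.

Let $N$ be the set of links that cover some edge of $Q_v$ and have no end at an $M$-matched leaf of $T'_v$. Each link of $N$ has an end in $T'_v$. That end is either in $\mathcal R_v$ or a lone leaf, and in the latter case the other end is in $\mathcal R_v$ by $(*)$. Hence $d(\mathcal R_v)\ge y(N)$.

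Suppose that $m=0$, and let $a$ be any leaf of $T'_v$. The sets $\hat\delta(\hat e_a)$ and $\hat\delta(\hat e_v)$ are contained in $N$, and they are disjoint by $(*)$. So $y(N)\ge2$.

Suppose that $m=1$, and let $bb'$ be the $M$-link in $T'_v$. If $b,b'$ were the only leaves of $T'_v$, then $T'_v$ would contain no contracted node. We would have $T'_v=T_v$, and $bb'$ would be a twin link, contrary to the choice of $M$. So $T'_v$ has a lone leaf, and $|B_v|\ge2$. As $T'_v$ is not cheap, no set of at most two links covers $Q_v$. Lemma 4.2, applied in $T$ to $b$, $b'$ and $Q_v$, gives $y(N)\ge1$. $\square$

*Proof of Theorem 6.1.* An iteration with $v\ne r$ adds at most $|B_v|$ links to $F$. It also replaces $T'_v$, whose credit is at least $|B_v|+1$ by Lemma 6.3, with a free leaf that holds one coupon. So $|F|+\mathrm{credit}(T')$ does not increase. The last iteration adds at most $|B_r|$ links, and $|B_r|\le\mathrm{credit}(T')$ by (1). By Lemma 5.1, the output therefore satisfies
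$$|F|\le\mathrm{credit}(T)\le\tfrac74\,y(E).$$
The second statement follows because $t\ge2$ and $\frac74<\frac95$. $\square$

## References

[1] M. Alimi, J. Byrka and T. Mömke. The Cut LP for weighted tree augmentation has integrality gap below two. arXiv:2612.37529, 2026.

[2] J. Cheriyan and Z. Gao. Approximating (unweighted) tree augmentation via lift-and-project, Part 0. arXiv:1604.00708, 2016 (manuscript of July 2014).

[3] J. Cheriyan and Z. Gao. Approximating (unweighted) tree augmentation via lift-and-project, Parts I and II. arXiv:1508.07504 and arXiv:1507.01309, 2015.

[4] G. Even, J. Feldman, G. Kortsarz and Z. Nutov. A 1.8 approximation algorithm for augmenting edge-connectivity of a graph from 1 to 2. *ACM Transactions on Algorithms* 5(2), 2009.

[5] G. N. Frederickson and J. JáJá. Approximation algorithms for several graph augmentation problems. *SIAM Journal on Computing* 10, 1981.

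[6] A. R. Karlin, C. Mathieu and C. T. Nguyen. Integrality gaps of linear and semi-definite programming relaxations for knapsack. *IPCO*, 2011.

[7] G. Kortsarz and Z. Nutov. LP-relaxations for tree augmentation. *Discrete Applied Mathematics* 239:94–105, 2018. See also arXiv:1507.03009.

[8] J. B. Lasserre. An explicit exact SDP relaxation for nonlinear 0-1 programs. *IPCO*, 2001.

[9] L. Lovász and A. Schrijver. Cones of matrices and set-functions and 0-1 optimization. *SIAM Journal on Optimization* 1, 1991.

[10] H. Nagamochi. An approximation for finding a smallest 2-edge-connected subgraph containing a specified spanning tree. *Discrete Applied Mathematics* 126, 2003.

[11] Z. Nutov. On the tree augmentation problem. *ESA*, 2017. arXiv:1703.07247.

[12] T. Rothvoß. Directed Steiner tree and the Lasserre hierarchy. arXiv:1111.5473, 2011.
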